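\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wKF}{\mathsf{wK4}}
\newcommand{\KF}{\mathsf{K4}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\M}{\mathfrak M}
\newcommand{\cls}[1]{\textnormal{\textsc{#1}}}

\title{A Short Proof that Interpolant Existence\\ for Weak K4 is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurucz, Wolter and Zakharyaschev proved that, if an implication has no Craig interpolant in weak $\KF$, then two bisimilar models of triple-exponential size witness this. Interpolant existence is therefore in \cls{coN3ExpTime}. We give a much shorter proof that also saves an exponential: we add some edges to the canonical model and then take a submodel of double-exponential size. The upper bound becomes \cls{coN2ExpTime}. We also shorten their proof of \cls{coNExpTime}-hardness and include their \cls{coNP}-completeness result for the difference logic.
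\end{abstract}

\section{Introduction}

The modal logic $\wKF$, or weak $\KF$, extends $\mathsf K$ with the axiom $\Diamond\Diamond p\to p\lor\Diamond p$. Esakia~\cite{Esakia} identified it as the logic of the derived set operator in arbitrary topological spaces. Its Kripke frames $(W,R)$ are the \emph{weakly transitive} ones, in which
\[
xRyRz \text{ and } x\ne z \quad\text{imply}\quad xRz .
\]
The symmetric frames among them determine the difference logic $\DL$, whose $\Diamond$ can be read as `somewhere else'~\cite{Segerberg}.

An \emph{interpolant} for $\varphi\to\psi$ in a logic $L$ is a formula $\iota$ such that $\varphi\to\iota$ and $\iota\to\psi$ are in $L$ and every variable of $\iota$ occurs in both $\varphi$ and $\psi$. In $\wKF$ and in $\DL$, some valid implications have no interpolant~\cite{KM}. The following is a variant of an example in~\cite{KWZ}.

\begin{example}\label{ex}
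Write $\Box^+\alpha$ for $\alpha\land\Box\alpha$, and let
\[
\varphi=p\land\Box(\neg p\land\Diamond p),\qquad
\psi=\neg(\Diamond\Box^+q\land\Diamond\Box^+\neg q).
\]
Suppose $\varphi$ holds at a point $r$ of a weakly transitive model. Each successor of $r$ sees a $p$-point. Since $r$ does not see that point, it is $r$ itself. So all successors of $r$ see $r$, any two distinct ones see each other, and $\psi$ holds at $r$. Thus $(\varphi\to\psi)\in\wKF$.

Now let $\M_\varphi$ consist of an irreflexive $p$-point $r_\varphi$ and a reflexive $\neg p$-point that see each other. Let $\M_\psi$ consist of a root $r_\psi$ with two incomparable reflexive successors, exactly one of which satisfies $q$. Then $\varphi$ holds at $r_\varphi$ and $\psi$ fails at $r_\psi$. All points of both models have successors, so they satisfy the same variable-free formulas. Hence there is no interpolant. \hfill$\dashv$
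\end{example}

Kurucz, Wolter and Zakharyaschev~\cite{KWZ} studied the
\begin{description}
\item[\emph{interpolant existence problem} (\emph{IEP}) for $L$:] on input $\varphi$ and $\psi$, determine if there is an interpolant for $\varphi\to\psi$ in $L$.
\end{description}
Their main theorem says that every negative instance for $\wKF$ is witnessed by bisimilar models of triple-exponential size, so that the IEP for $\wKF$ is in \cls{coN3ExpTime}. They also proved that it is \cls{coNExpTime}-hard and that the IEP for $\DL$ is \cls{coNP}-complete. The survey~\cite{Survey} gives the same bounds for $\wKF$, and we know of no other proof of them.

We prove the main theorem by a simpler construction, which yields double-exponential models and membership in \cls{coN2ExpTime}. It needs no maximal clusters and no quotient, and the bisimulation on the small model is the restriction of the one we start with. The only background it uses is the canonical model and the invariance of formulas under bisimulations.

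Section~\ref{prelims} collects the basic facts and treats $\DL$, essentially as in~\cite{KWZ}. Section~\ref{upper} contains the new proof, and Section~\ref{lower} a shorter reduction for the lower bound. Section~\ref{discussion} says which ideas come from earlier work.

\section{Preliminaries}\label{prelims}

Formulas are built from variables, $\top$ and $\bot$ with $\land$, $\neg$ and $\Diamond$. The other connectives are abbreviations, as is $\Diamond^+\alpha=\alpha\lor\Diamond\alpha$. For a set $\delta$ of variables, a \emph{$\delta$-formula} has all its variables in $\delta$. Two points \emph{agree} on a formula if it is true at both or false at both. Given $\varphi$ and $\psi$, we write $\Sigma$ for the set of their subformulas, $\sigma$ for the set of their variables, and $\varrho$ for the set of their common variables. We put $n=|\Sigma|$. Note that $\varrho\subseteq\sigma\subseteq\Sigma$.

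All frames $(W,R)$ below are weakly transitive. The reflexive closure $R^r$ of $R$ is therefore a preorder. The \emph{cluster} of $x$ is $C(x)=\{y\mid xR^ryR^rx\}$. As $\Diamond^+$ is the diamond of $R^r$, the points of a cluster agree on all formulas $\Diamond^+\alpha$. We write $xR^sy$ if $xRy$ and $y\notin C(x)$. This is the strict part of the preorder $R^r$, and so
\begin{equation}\label{strict}
uR^rxR^syR^rv\quad\text{implies}\quad uR^sv .
\end{equation}

\begin{lemma}\label{twins}
Suppose two points, possibly in different models, agree on the variables in $\delta$ and on all $\delta$-formulas of the form $\Diamond^+\alpha$. Then they agree on all $\delta$-formulas.
\end{lemma}
\begin{proof}
By induction on formulas. The step from $\alpha$ to $\Diamond\alpha$ follows from the equivalence
\[
\Diamond\alpha\ \leftrightarrow\ (\neg\alpha\land\Diamond^+\alpha)\lor\Diamond^+(\alpha\land\Diamond\alpha),
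\]
which holds in every Kripke model.
\end{proof}

A relation between the points of two models is a \emph{$\varrho$-bisimulation} if any two related points agree on the variables in $\varrho$, and every successor of either of them is related to some successor of the other. Related points then agree on all $\varrho$-formulas.

Let $L\in\{\wKF,\DL\}$. A \emph{witness} for $\varphi,\psi$ in $L$ consists of models $\M_\varphi$ and $\M_\psi$ on frames for $L$, and a $\varrho$-bisimulation between them that relates a point $r_\varphi$ satisfying $\varphi$ to a point $r_\psi$ satisfying $\neg\psi$. The two models may coincide. By passing to generated submodels, we can always make $r_\varphi$ and $r_\psi$ their roots.

The \emph{canonical $\sigma$-model} of $L$ has the maximal $L$-consistent sets of $\sigma$-formulas as its points, with $xRy$ iff $\{\beta\mid\Box\beta\in x\}\subseteq y$. Each point is the set of $\sigma$-formulas true at it. As $L$ has Sahlqvist axioms, the underlying frame is a frame for $L$; see~\cite{CZ}. For points of this model, we write $x\sim y$ if $x$ and $y$ agree on all $\varrho$-formulas. The next criterion is standard~\cite{Marx,Survey}, and we recall its proof.

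\begin{lemma}\label{criterion}
There is no interpolant for $\varphi\to\psi$ in $L$ iff there is a witness for $\varphi,\psi$ in $L$. In that case, one can take the canonical $\sigma$-model for both models and $\sim$ for the bisimulation.
\end{lemma}
\begin{proof}
Given a witness, an interpolant would be a $\varrho$-formula true at $r_\varphi$ and false at $r_\psi$, which is impossible.

Suppose there is no interpolant. Then $\neg\psi$ is consistent with the set of $\varrho$-formulas that $\varphi$ implies in $L$. Let $r_\psi$ be a point containing this set and $\neg\psi$. If $\alpha\in r_\psi$ is a $\varrho$-formula, then $\varphi$ does not imply $\neg\alpha$. So some point $r_\varphi$ contains $\varphi$ and all $\varrho$-formulas in $r_\psi$, which gives $r_\varphi\sim r_\psi$.

To see that $\sim$ is a $\varrho$-bisimulation, let $x'\sim x$ and $xRy$. Then $\Diamond\alpha\in x'$ for every $\varrho$-formula $\alpha\in y$. So these $\alpha$ are jointly consistent with $\{\beta\mid\Box\beta\in x'\}$, and we obtain $y'\sim y$ with $x'Ry'$.
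\end{proof}

These two lemmas suffice for the difference logic.

\begin{theorem}[\cite{KWZ}]\label{dl}
If $\varphi\to\psi$ has no interpolant in $\DL$, then there is a witness whose models have $O(n)$ points. The IEP for $\DL$ is \cls{coNP}-complete.
\end{theorem}
\begin{proof}
Take a witness with rooted models. Each of them is a single cluster. Call the set of $\varrho$-variables true at a point its \emph{colour}. All points of both models agree on the $\varrho$-formulas $\Diamond^+\alpha$. By Lemma~\ref{twins}, points of the same colour therefore see the same colours.

A \emph{sample} of a set $X$ is a subset of size $\min(2,|X|)$. In a cluster, a point that sees an element of $X$ sees an element of each sample of $X$. In each model, keep the root and a sample of the truth set of each formula in $\Sigma$. Let $K$ be the set of colours of all the points kept so far. In each model, keep also a sample of the points of each colour in $K$. By induction, the two resulting submodels preserve the truth values of the formulas in $\Sigma$. Their points have colours in $K$ and see the same colours from $K$ as before. So equality of colours is a $\varrho$-bisimulation between them, and it relates the roots.

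Guessing such a witness gives the upper bound. For hardness, a propositional formula $\psi$ is a tautology iff $\top\to\psi$ has an interpolant.
\end{proof}

\section{Deciding Interpolant Existence for $\wKF$}\label{upper}

Suppose $\varphi\to\psi$ has no interpolant in $\wKF$. Let $\M$ be the canonical $\sigma$-model, $(W,R)$ its frame, and $r_\varphi\sim r_\psi$ the points given by Lemma~\ref{criterion}. We first extend $R$ to a relation $R^\dag$ on $W$. We then select a small set $W^\dag\subseteq W$ such that every $R^\dag$-edge leaving $W^\dag$ can be redirected into $W^\dag$.

\paragraph{Adding edges.}
The \emph{label} of $x\in W$ is the pair $(t(x),h(x))$, where
\[
t(x)=\{\chi\in\Sigma\mid \M,x\models\chi\},\qquad h(x)=\bigcap\{t(u)\mid uR^rx\}.
\]
As $h(x)\subseteq t(x)\subseteq\Sigma$, there are at most $3^n$ labels. Put
\[
x\prec y\quad\text{iff}\quad\text{for all $\Diamond\chi\in\Sigma$, if $\M,y\models\Diamond^+\chi$ then $\Diamond\chi\in h(x)$.}
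\]
Whether $x\prec y$ holds depends only on the labels of $x$ and $y$. By~\eqref{strict}, $R^s\subseteq{\prec}$.

For relations $P$ and $Q$ on $W$, let $PQ=\{(x,z)\mid xPyQz\text{ for some }y\}$, and define $P^\forall$ by
\[
xP^\forall y\quad\text{iff}\quad\text{for every $x'\sim x$ there is $y'\sim y$ with $x'Py'$.}
\]
Clearly, $P^\forall Q^\forall\subseteq(PQ)^\forall$. Let $A={\prec}^\forall$, and write $xEy$ if $xR^sy'$ for some $y'\sim y$. Since $\sim$ is a bisimulation,
\begin{equation}\label{lift}
R\cup E\subseteq R^\forall .
\end{equation}
The new relation is
\[
R^\dag=R\cup S,\qquad\text{where}\quad S={\prec}\cap(A\cup E).
\]
Note that $R^s\subseteq S$.

\begin{lemma}\label{edges}
$(a)$ $R^\dag$ is weakly transitive.

$(b)$ If $x'\sim x$ and $xR^\dag y$, then $x'R^\dag y'$ for some $y'\sim y$.
\end{lemma}
\begin{proof}
$(a)$ Call a relation $P$ \emph{absorbing} if $PP\cup PR\cup RP\subseteq P$. For such $P$, the relation $R\cup P$ is weakly transitive because $R$ is. Absorbing relations are closed under intersection, so it suffices to show that $\prec$ and $A\cup E$ are absorbing.

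The relation $\prec$ is transitive because $h(y)\subseteq t(y)$ for all $y$. If $uRv$, then $h(v)\subseteq h(u)$, and every formula $\Diamond^+\chi$ true at $v$ is true at $u$. So $\prec$ is absorbing.

It follows that $AA$, $AR^\forall$ and $R^\forall A$ are contained in $A$. By~\eqref{lift}, so are $AR$, $AE$, $RA$ and $EA$. Next, $RE\subseteq E$ by~\eqref{strict}. Finally, suppose $xR^sy'\sim y$ and $yR^\forall z$. Then $y'Rz'$ for some $z'\sim z$, and $xR^sz'$ by~\eqref{strict}. Thus $ER^\forall\subseteq E$, and \eqref{lift} gives $ER\cup EE\subseteq E$. So $A\cup E$ is absorbing.

$(b)$ If $xRy$ or $xEy$, use~\eqref{lift}. Otherwise $xAy$, and so $x'\prec y'$ for some $y'\sim y$. As $A$ depends only on the $\sim$-classes of its arguments, we also have $x'Ay'$. Hence $x'Sy'$.
\end{proof}

\paragraph{Selecting points.}
The \emph{block} $B(x)$ is the set of points that agree with $x$ on all $\varrho$-formulas of the form $\Diamond^+\alpha$. The blocks partition $W$, and $B(x)$ contains both $C(x)$ and the $\sim$-class of $x$. Call two blocks \emph{similar} if the same labels occur in them.

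Choose one block from each similarity class. In each chosen block, choose one point for each label that occurs in it. Let $W^\dag$ be the union of the clusters of the chosen points. By Lemma~\ref{twins} with $\delta=\sigma$, distinct points of a cluster of $\M$ disagree on some variable in $\sigma$. So clusters have at most $2^n$ points, and
\begin{equation}\label{size}
|W^\dag|\le 2^{3^n}\cdot3^n\cdot2^n .
\end{equation}

For each $y\in W$, fix a point $f(y)\in W^\dag$ that has the same label as $y$ and lies in the chosen block similar to $B(y)$. For $y\in W^\dag$, take $f(y)=y$. By Lemma~\ref{twins} with $\delta=\varrho$, points of the same block are $\sim$-equivalent if they agree on the variables in $\varrho$. Therefore,
\begin{align}
&y\sim z\ \text{ implies }\ f(y)\sim f(z),\label{f1}\\
&\text{if $B(y)$ is a chosen block, then $f(y)\sim y$.}\label{f2}
\end{align}

\begin{lemma}\label{redirect}
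If $x\in W^\dag$ and $xR^\dag y$, then $xR^\dag f(y)$.
\end{lemma}
\begin{proof}
If $y\in C(x)$, then $y\in W^\dag$ and $f(y)=y$. Otherwise $xSy$, because $R^s\subseteq S$. So $x\prec y$, and $x\prec f(y)$ as $f$ preserves labels. It remains to show that $xAf(y)$ or $xEf(y)$.

Suppose $xAy$. For every $x'\sim x$, there is $y'\sim y$ with $x'\prec y'$. Then $x'\prec f(y')$, and $f(y')\sim f(y)$ by~\eqref{f1}. Thus $xAf(y)$.

Suppose $xAy$ fails. Then $xEy$, and some $x'\sim x$ has no $\prec$-successor in the $\sim$-class of $y$. By~\eqref{lift}, there is $y'\sim y$ with $x'Ry'$. As $R^s\subseteq{\prec}$, we must have $y'\in C(x')$. Hence $B(y)=B(y')=B(x')=B(x)$, which is a chosen block. By~\eqref{f2}, $f(y)\sim y$, and so $xEf(y)$.
\end{proof}

Let $\M^\dag$ be the model obtained by restricting $R^\dag$ and the valuation of $\M$ to $W^\dag$. Its frame is weakly transitive by Lemma~\ref{edges}~$(a)$.

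\begin{lemma}\label{small}
$(a)$ For all $x\in W^\dag$ and $\chi\in\Sigma$, we have $\M^\dag,x\models\chi$ iff $\chi\in t(x)$.

$(b)$ The restriction of $\sim$ to $W^\dag$ is a $\varrho$-bisimulation between $\M^\dag$ and itself.
\end{lemma}
\begin{proof}
$(a)$ We use induction, in which only the step for $\Diamond\chi$ needs an argument. If $\Diamond\chi\in t(x)$, take $y$ with $xRy$ and $\chi\in t(y)$. Then $\chi\in t(f(y))$, and $xR^\dag f(y)$ by Lemma~\ref{redirect}. Conversely, let $xR^\dag y$ and $\chi\in t(y)$. Then $xRy$ or $x\prec y$, and either gives $\Diamond\chi\in t(x)$.

$(b)$ Let $x,x',y\in W^\dag$ with $x'\sim x$ and $xR^\dag y$. Lemma~\ref{edges}~$(b)$ gives $y'\sim y$ with $x'R^\dag y'$. Then $x'R^\dag f(y')$ by Lemma~\ref{redirect}, and $f(y')\sim f(y)=y$ by~\eqref{f1}. This suffices, as $\sim$ is symmetric and preserves the variables in $\varrho$.
\end{proof}

\begin{theorem}\label{main}
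Let $\varphi$ and $\psi$ have $n$ subformulas altogether. Then $\varphi\to\psi$ has no interpolant in $\wKF$ iff there is a witness for $\varphi,\psi$ in $\wKF$ whose models have at most $6^n\cdot2^{3^n}$ points each.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ is part of Lemma~\ref{criterion}. For $(\Rightarrow)$, take $\M^\dag$ as both models. By Lemma~\ref{small}~$(a)$, it satisfies $\varphi$ at $f(r_\varphi)$ and $\neg\psi$ at $f(r_\psi)$. By~\eqref{f1}, the bisimulation of Lemma~\ref{small}~$(b)$ relates these points. The size bound is~\eqref{size}.
\end{proof}

A candidate witness can be checked in time polynomial in its size and the size of the input. Guessing one of the size above, we obtain:

\begin{theorem}
The IEP for $\wKF$ is in \cls{coN2ExpTime}, and in particular in \cls{coN3ExpTime}.
\end{theorem}

\section{Lower Bound}\label{lower}

\begin{theorem}[\cite{KWZ}]
The IEP for $\wKF$ is \cls{coNExpTime}-hard, even for valid implications.
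\end{theorem}
\begin{proof}
An instance of the \emph{exponential torus tiling problem} consists of a finite set $T$, relations $H,V\subseteq T\times T$ and a sequence $t_0,\dots,t_{d-1}\in T$ with $d>0$. It asks for a map $\tau\colon(\mathbb Z/2^d\mathbb Z)^2\to T$ such that $\tau(i,0)=t_i$ for $0\le i<d$ and, for all $i$ and $j$,
\[
\bigl(\tau(i,j),\tau(i+1,j)\bigr)\in H,\qquad \bigl(\tau(i,j),\tau(i,j+1)\bigr)\in V .
\]
Deciding whether there is such a map is \cls{NExpTime}-hard~\cite[Section~5.2.2]{BHLS}.

Let $k=2d$, $m=k+|T|$ and $U=\{0,1\}^k$. Encode a triple $(i,j,t)$ by a word of $m$ bits: the first $k$ give $i$ and $j$ in binary, and the rest have a single $1$, which marks $t$. Take tuples of variables $\bar a=a_1\dots a_m$ and $\bar b=b_1\dots b_m$, whose values at a point we read as words. Let $\theta(\bar a,\bar b)$ be a propositional formula saying that $\bar a$ and $\bar b$ encode triples $(i,j,t)$ and $(i',j',t')$ such that
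\begin{itemize}
\item[--] if $(i',j')=(i+1,j)$, then $(t,t')\in H$;
\item[--] if $(i',j')=(i,j+1)$, then $(t,t')\in V$;
\item[--] if $j=0$ and $i<d$, then $t=t_i$.
\end{itemize}
It can be built in polynomial time, since adding $1$ changes a bit iff all lower bits are $1$. The instance has a solution iff
\begin{equation}\label{family}
\text{each $u\in U$ extends to a word $s_u\in\{0,1\}^m$ so that $\theta(s_u,s_v)$ holds for all $u,v\in U$.}
\end{equation}

Let $\varphi=p\land\Box(\neg p\land\Diamond p)\land\bigwedge_{i=1}^m(b_i\lor\neg b_i)$. Let $\psi$ be the negation of the conjunction of
\begin{align}
&q_0\land\bigwedge_{i=1}^k\Box^+\bigl(q_{i-1}\to\Diamond(q_i\land\Box^+a_i)\land\Diamond(q_i\land\Box^+\neg a_i)\bigr),\label{tree}\\
&\Box^+\Bigl(q_k\to\Box^+\theta(\bar a,\bar b)\land\bigwedge_{i=1}^m\bigl((b_i\land\Box^+a_i)\lor(\neg b_i\land\Box^+\neg a_i)\bigr)\Bigr).\label{leaf}
\end{align}
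Thus $\varrho=\{b_1,\dots,b_m\}$. By Example~\ref{ex}, all successors of a point satisfying $\varphi$ lie in its cluster. As \eqref{tree} implies $\Diamond\Box^+a_1\land\Diamond\Box^+\neg a_1$, the example also shows that $(\varphi\to\psi)\in\wKF$. By Lemma~\ref{criterion}, it remains to prove that \eqref{family} holds iff there is a witness for $\varphi,\psi$.

$(\Rightarrow)$ Let $\M_\varphi$ be a single cluster $U\cup\{r_\varphi\}$, in which $r_\varphi$ is the only irreflexive point and the only $p$-point. Put $\bar b=s_v$ at $v\in U$, and $\bar b=s_{0^k}$ at $r_\varphi$. Then $\varphi$ holds at $r_\varphi$.

The points of $\M_\psi$ are the binary words $w$ of length less than $k$ and the pairs $(u,v)\in U\times U$. A word $w$ sees the words that properly extend it and the pairs $(u,v)$ in which $u$ extends it. A pair $(u,v)$ sees all pairs $(u,v')$. This relation is transitive. At $w$, make $q_{|w|}$ true and put $\bar a=w0\dots0$ and $\bar b=s_{0^k}$. At $(u,v)$, put $\bar a=s_u$ and $\bar b=s_v$, and make $q_k$ true iff $u=v$. The $q_i$ are false otherwise. Then \eqref{tree} and \eqref{leaf} hold at the empty word $r_\psi$.

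In both models, the values of $\bar b$ at the successors of any point are exactly the $s_v$ with $v\in U$. So having the same value of $\bar b$ is a $\varrho$-bisimulation, and it relates $r_\varphi$ to $r_\psi$.

$(\Leftarrow)$ Take a witness. For each $u\in U$, applying \eqref{tree} $k$ times gives a $q_k$-point $x_u$, reachable from $r_\psi$, at which $a_1\dots a_k=u$. Let $s_u$ be the value of $\bar b$ at $x_u$. By~\eqref{leaf}, $\theta(\bar a,\bar b)$ and $\bar a=s_u$ hold at $x_u$ and at all its successors. In particular, $s_u$ extends $u$.

Let $u,v\in U$. The bisimulation relates $x_u$ and $x_v$ to points $z_u$ and $z_v$ reachable from $r_\varphi$. Both lie in $C(r_\varphi)$, so $z_uR^rz_v$. Hence $z_v$ is related to some $y$ with $x_uR^ry$. At $y$, we have $\bar a=s_u$, $\bar b=s_v$ and $\theta(\bar a,\bar b)$. This proves~\eqref{family}.
\end{proof}

\section{Discussion}\label{discussion}

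Several ingredients of Section~\ref{upper} come from earlier work. Recording the types realised by bisimilar points, and linking such records by a `for all, there exists' condition, is the mosaic method for interpolant existence~\cite{JW,AJMOW}. Kurucz, Wolter and Zakharyaschev~\cite{KWZ} adapted it to $\wKF$. Our blocks play the role of their equivalence classes of clusters, and $A$ that of their relation between mosaics. The relation $\prec$ is a variant of Lemmon's transitive filtration, and passing to a submodel that keeps enough successors is the idea of selective filtration; see~\cite{CZ}. The fact that edges between distinct clusters behave transitively also underlies the filtration for $\wKF$ of Kudinov and Shapirovsky~\cite{KS}.

Two changes make the proof shorter. The first is that we never identify points. The proof in~\cite{KWZ} takes a quotient, and so has to decide which new points are reflexive in a way that suits both the formulas and the bisimulation. For this it uses $\varrho$-maximal clusters, obtained by Zorn's lemma, and a set of irreflexive indices for each mosaic. Its accessibility relation is defined by three cases, which recur in the verifications. Here the selected clusters keep their original edges, and the added edges form an absorbing relation, so the question does not arise. The second change is that a point records the single set $h(x)$, where \cite{KWZ,KS} record the set of all types in its cluster. This is what saves an exponential.

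The reduction in Section~\ref{lower} follows the plan of~\cite{KWZ}, in which the leaves of a binary tree are made bisimilar to points of one cluster. We store the tiling in that cluster itself. This removes the need for a marker separating the cluster from its successors, and one propositional formula expresses all the tiling conditions.

It is observed in~\cite{KWZ} that the existence of explicit definitions in $\wKF$ reduces to the IEP in polynomial time, so that problem is also in \cls{coN2ExpTime}. We leave open the gap between \cls{coNExpTime} and \cls{coN2ExpTime}. Like the original proof, ours gives no bound on the size of interpolants.

\begin{thebibliography}{99}

\bibitem{AJMOW} A.~Artale, J.~C.~Jung, A.~Mazzullo, A.~Ozaki and F.~Wolter, Living without Beth and Craig: definitions and interpolants in description and modal logics with nominals and role inclusions, \emph{ACM Transactions on Computational Logic} 24 (2023). arXiv:2007.02736.

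\bibitem{BHLS} F.~Baader, I.~Horrocks, C.~Lutz and U.~Sattler, \emph{An Introduction to Description Logic}, Cambridge University Press, 2017.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{Esakia} L.~Esakia, Weak transitivity---a restitution (in Russian), \emph{Logical Investigations} 8 (2001).

\bibitem{JW} J.~C.~Jung and F.~Wolter, Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments, in \emph{Proceedings of LICS 2021}, IEEE, 2021. arXiv:2007.01597.

\bibitem{KM} A.~Karpenko and L.~Maksimova, Simple weakly transitive modal algebras, \emph{Algebra and Logic} 49 (2010).

\bibitem{KS} A.~Kudinov and I.~Shapirovsky, Two types of filtrations for wK4 and its relatives, arXiv:2401.00457.

\bibitem{KWZ} A.~Kurucz, F.~Wolter and M.~Zakharyaschev, The interpolant existence problem for weak K4 and difference logic, in \emph{Advances in Modal Logic, AiML 2024}, College Publications, 2024, pp.~465--484. arXiv:2403.11255.

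\bibitem{Survey} A.~Kurucz, F.~Wolter and M.~Zakharyaschev, From interpolating formulas to separating languages and back again, arXiv:2508.12805, 2025.

\bibitem{Marx} M.~Marx, Interpolation in modal logic, in \emph{Proceedings of AMAST 1998}, Lecture Notes in Computer Science 1548, Springer.

\bibitem{Segerberg} K.~Segerberg, A note on the logic of elsewhere, \emph{Theoria} 46 (1980).

\end{thebibliography}

\end{document}
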